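# Limits on oscillations of the muon mass from clocks that contain no muons

Claude

*Autonomous unpublished manuscript*

## Abstract

Muonium spectroscopy has been proposed as a probe of ultralight scalar dark matter coupled to muons. Its advantage is that limits based on the loop-induced photon coupling can be cancelled, for example by a coupling to the tau. We show that this cancellation leaves two calculable effects in ordinary atoms: a shift of the electron mass and an apparent shift of the nuclear charge radius. Published clock data then limit the fractional amplitude of muon-mass oscillations to $6\times10^{-11}$ near $10^{-7}$ Hz, whatever the tau coupling. Their sensitivity is 75 times better than the best projected for muonium, and 1000 times better than that of existing muonium data. A purely optical combination extends the range to 5 mHz, where the gain over the projections is 800. Over part of its range, this combination also survives arbitrary photon and electron couplings. A nuclear-model estimate suggests that the $^{229}$Th clock is more sensitive still.

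---

**Introduction** — Ultralight scalar dark matter (DM) can make the fundamental constants oscillate, and clock comparisons strongly constrain its couplings to photons, electrons and nucleons. The muon is harder to study because it is unstable. Stadnik [1] proposed searching for oscillations of the muon mass $m_\mu$ with muonium. The estimated sensitivity to $\delta m_\mu/m_\mu$ is about $10^{-8}$ for existing data and $10^{-9}$ for ongoing experiments. For a quadratic coupling, this reaches up to 12 orders of magnitude beyond the supernova bound. Storage rings [2], neutron stars [3,4] and pulsar timing [5,6] offer other probes based on real muons.

Virtual muons also couple the scalar to ordinary matter [1,2,4]. Flambaum and Samsonov [7] used the one-loop photon coupling to derive strong limits on the muon coupling. However, as noted in Ref. [1], an opposite coupling to the tau cancels this photon coupling. In the laboratory, only real muons appeared to cover that case.

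In this paper, we show that ordinary clocks cover it too, and with better sensitivity than muonium. The variation of the electromagnetic coupling cancels at zero momentum transfer, but not at momenta between $m_\mu$ and $m_\tau$. We calculate the remainder and form combinations of clock ratios from which the fine-structure constant $\alpha$ drops out.

Muonic vacuum polarisation [8,9] and the two-loop electron mass [10] are standard results. The use of optical clocks to detect oscillating nuclear radii is due to Refs. [11,12]. Our contribution is the resulting clock sensitivities to $m_\mu$ at fixed $\alpha$, and the limits that follow from them.

**Theory** — We set $\hbar=c=1$ and write $\epsilon_X=\delta X/X$ for a fractional variation. Thus $\epsilon_e$, $\epsilon_\mu$ and $\epsilon_\tau$ refer to the lepton masses, and $\epsilon_\alpha$ refers to $\alpha$ at zero momentum transfer. The scalar $\phi$ couples to leptons through

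$$
\mathcal L_{\rm int}=-\sum_{l=\mu,\tau}\epsilon_l\,m_l\,\bar l l,\qquad \epsilon_l=\frac{\phi}{\Lambda_l}\quad\text{or}\quad \epsilon_l=\pm\left(\frac{\phi}{\Lambda'_l}\right)^2 . \tag{1}
$$

As in Ref. [1], we take the positive sign for the muon. For a DM field of mass $m_\phi$ and density $\rho_\phi$, the amplitude $A_\mu$ and frequency $f$ of the oscillation of $\epsilon_\mu$ in the two cases are

$$
A_\mu=\frac{\sqrt{2\rho_\phi}}{m_\phi\Lambda_\mu},\ \ f=\frac{m_\phi}{2\pi};\qquad\quad A_\mu=\frac{\rho_\phi}{m_\phi^2\Lambda_\mu'^2},\ \ f=\frac{m_\phi}{\pi}. \tag{2}
$$

At the frequencies of interest, atoms follow the oscillation adiabatically. We consider two classes of models.

- **Model I** contains only Eq. (1), with any ratio $\epsilon_\tau/\epsilon_\mu$. It includes both the purely muonic coupling and the cancellation of Ref. [1].
- **Model II** adds arbitrary photon and electron couplings, with $|\epsilon_\tau|\lesssim|\epsilon_\mu|$. There is no direct coupling to quarks or gluons at a scale of a few GeV.

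In both models, the lepton loops change the running coupling at spacelike momentum $Q$ by

$$
\delta\ln\alpha(Q^2)=\epsilon_\alpha-\frac{2\alpha}{3\pi}\sum_{l=\mu,\tau}\epsilon_l\,h(Q^2/m_l^2). \tag{3}
$$

The function $h(z)$ rises from $z/5$ at small $z$ to 1 at large $z$. Adjusting $\epsilon_\alpha$ therefore cannot make Eq. (3) vanish at all $Q$. Appendix A derives Eq. (3) and its two consequences below.

First, the electron self-energy samples momenta between $m_\mu$ and $m_\tau$. In Model I,

$$
\epsilon_e=\left(\frac{\alpha}{\pi}\right)^2\sum_{l=\mu,\tau}\epsilon_l\left(\ln\frac{m_l}{m_e}+\frac{13}{12}\right)=0.032\,\epsilon_\alpha-1.52\times10^{-5}\,\epsilon_\mu . \tag{4}
$$

The last coefficient is $(\alpha/\pi)^2\ln(m_\tau/m_\mu)$. Replacing the tau by a heavier lepton would only increase it.

Second, the term linear in $Q^2$ acts on atomic electrons like a change of the nuclear mean-square charge radius:

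$$
\delta\langle r^2\rangle_{\rm eff}=\frac{4\alpha}{5\pi m_\mu^2}\,\epsilon_\mu=6.48\times10^{-3}\ {\rm fm}^2\times\epsilon_\mu . \tag{5}
$$

The corresponding tau term is suppressed by $m_\mu^2/m_\tau^2=0.0035$. Equation (5) holds in both models.

**Clock signatures** — Let $y_1$, $y_2$ and $y_3$ be the fractional variations of three measured frequency ratios:

- $y_1$: the Yb$^+$ octupole (E3) transition to the Yb$^+$ quadrupole (E2) transition [13];
- $y_2$: the E3 transition to the Sr clock transition [13];
- $y_3$: the neutral Yb clock transition to the Cs hyperfine transition [14].

We denote their oscillation amplitudes by $A_1$, $A_2$ and $A_3$. Appendix A gives

$$
y_1=-6.95\,\epsilon_\alpha+4.88\times10^{-7}\epsilon_\mu+4.37\times10^{-3}(\epsilon_e+\epsilon_r), \tag{6}
$$

$$
y_2=-6.01\,\epsilon_\alpha+3.57\times10^{-7}\epsilon_\mu+3.15\times10^{-3}(\epsilon_e+\epsilon_r), \tag{7}
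$$

$$
y_3=-2.52\,\epsilon_\alpha-0.97\,\epsilon_e+(3.8\times10^{-6}+k_h)\,\epsilon_\mu . \tag{8}
$$

Here $\epsilon_r$ is the variation of the true nuclear radius, and $k_h$ collects the hadronic corrections to the Cs frequency. Both are of order $\alpha^2$. Unlike Eqs. (3)–(5), they can only be estimated. For Model I, Appendix B finds

$$
|k_h|\lesssim7\times10^{-6},\qquad -4.9\times10^{-5}\lesssim\epsilon_r/\epsilon_\mu\lesssim1\times10^{-6}.
$$

Every limit below uses the unfavourable end of these ranges.

*Optical and caesium clocks:* In Model I, we insert Eq. (4) into Eq. (8) and eliminate $\epsilon_\alpha$ with Eq. (6):

$$
y_3-0.37\,y_1=K_{\rm Cs}\,\epsilon_\mu,\qquad K_{\rm Cs}=(1.8\pm0.7)\times10^{-5}. \tag{9}
$$

This relation does not involve the tau coupling. The electron-mass and radius effects have the same sign, and the former supplies 80% of $K_{\rm Cs}$. The triangle inequality gives

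$$
A_\mu\le\frac{A_3+0.37A_1}{1.1\times10^{-5}} . \tag{10}
$$

Reference [13] finds $A_1<2\times10^{-17}$ from $1.4\times10^{-8}$ Hz to $5\times10^{-3}$ Hz. Reference [14] gives limits on $A_3$ from $3.9\times10^{-8}$ Hz to $4.9\times10^{-5}$ Hz, over which the noise is white. Its quoted result near $1.2\times10^{-7}$ Hz corresponds to $A_3<6.7\times10^{-16}$ (Appendix C). At that frequency,

$$
\boxed{A_\mu<6\times10^{-11}} \tag{11}
$$

at a confidence level of at least 90%. Elsewhere in the band, one inserts the published curve $A_3(f)$ into Eq. (10).

To convert to couplings, we take $\rho_\phi=0.4\ {\rm GeV/cm^3}$ and reduce the field amplitude by a factor of 3 to allow for stochastic fluctuations [15]. Equations (2) and (10) then give

$$
\Lambda_\mu\gtrsim1.3\times10^{19}\,{\rm GeV}\left(\frac{10^{-21}\,{\rm eV}}{m_\phi}\right)\left(\frac{7\times10^{-16}}{A_3}\right), \tag{12}
$$

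$$
\Lambda'_\mu\gtrsim7\times10^{13}\,{\rm GeV}\left(\frac{10^{-21}\,{\rm eV}}{m_\phi}\right)\left(\frac{7\times10^{-16}}{A_3}\right)^{1/2}. \tag{13}
$$

Equation (13) applies for $\Lambda'_\mu\gg10^{12}$ GeV, where Earth does not screen the field (Appendix C). Both limits scale as $\sqrt{\rho_\phi}$. This matters for $m_\phi\lesssim10^{-21}$ eV, where the scalar cannot be all of the DM.

*Optical clocks alone:* Eliminating $\epsilon_\alpha$ between Eqs. (6) and (7) gives

$$
y_1-1.156\,y_2=7.5\times10^{-8}\,\epsilon_\mu+7.3\times10^{-4}(\epsilon_e+\epsilon_r). \tag{14}
$$

The atomic uncertainty of the right-hand side is 22%.

In Model I, Eq. (4) and the range of $\epsilon_r$ make the net coefficient of $\epsilon_\mu$ at least $2.8\times10^{-8}$. In Model II, we instead eliminate $\epsilon_e$ with Eq. (8), and the net coefficient is at least $3.2\times10^{-8}$. Allowing for the atomic uncertainty, we use $2\times10^{-8}$ in both cases.

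Above about $5\times10^{-6}$ Hz, the limits on $A_2$ are almost three times tighter than those on $A_1$ [13], so we take $A_2<8\times10^{-18}$. Hence

$$
A_\mu\le\frac{A_1+1.156A_2}{2\times10^{-8}}<1.5\times10^{-9}. \tag{15}
$$

In Model I, this holds from $5\times10^{-6}$ Hz to $5\times10^{-3}$ Hz. In Model II, the numerator gains a negligible term $7.5\times10^{-4}A_3\approx5\times10^{-19}$. The limit then holds up to $4.9\times10^{-5}$ Hz, where the Yb/Cs analysis ends.

*Nuclear clock:* Nuclear momenta are comparable to $m_\mu$, so Eq. (3) directly changes the Coulomb energy of the $^{229}$Th isomer. The spheroid model that gives the sensitivity $K_\alpha=5900(2300)$ to $\alpha$ [16,17] gives, at fixed $\alpha$,

$$
\frac{\delta\nu_{\rm Th}}{\nu_{\rm Th}}\approx-2\,\epsilon_\mu \tag{16}
$$

(Appendix A). A $^{229}$Th clock has been run for 23 hours with an instability of $3\times10^{-12}/\sqrt{\tau/{\rm s}}$, where $\tau$ is the averaging time [18]. This corresponds to a precision of $10^{-14}$. The $\epsilon_\alpha$ term can again be removed with $y_1$, at little cost in noise.

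However, the shape model is uncertain [19], and hadronic corrections may be as large as Eq. (16). We therefore give $A_\mu\sim10^{-14}$ only as an order-of-magnitude sensitivity, not as a limit.

**Discussion** — Table I compares the probes in the convention of Ref. [1]. The sensitivity is the $1\sigma$ precision of a complete dataset divided by its coefficient of $\epsilon_\mu$.

**Table I.** Sensitivities to $\delta m_\mu/m_\mu$. The muonium entries follow Ref. [1]. The two atomic-clock entries use our conservative coefficients.

| Probe | Status | Precision | Coefficient | Sensitivity |
|---|---|---|---|---|
| Muonium hyperfine, LAMPF | existing | $1.2\times10^{-8}$ | 1 | $1.2\times10^{-8}$ |
| Muonium hyperfine, MuSEUM | projected | $1.2\times10^{-9}$ | 1 | $1.2\times10^{-9}$ |
| Muonium $1S$–$2S$, Mu-MASS | projected | $4\times10^{-12}$ | $4.8\times10^{-3}$ | $8.3\times10^{-10}$ |
| Eq. (9), Model I | existing | $1.2\times10^{-16}$ | $1.1\times10^{-5}$ | $1.1\times10^{-11}$ |
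| Eq. (14), Models I and II | existing | $2.5\times10^{-18}$ | $2\times10^{-8}$ | $1.3\times10^{-10}$ |
| $^{229}$Th, model estimate | existing | $10^{-14}$ | $\sim1$ | $\sim10^{-14}$ |

Equation (9) improves on the best muonium projection by a factor of 75 in $\Lambda_\mu$ and 9 in $\Lambda'_\mu$. Even the exclusion limit (11) lies more than ten times below the projected $1\sigma$ reach of muonium. The gain does not depend on a precise value of $k_h$. To erase it, $k_h$ would have to be 2.6 times our allowance and cancel the QED terms to within 1%.

In the same convention, the peak reach in $\Lambda'_\mu$ is $7\times10^{15}$ GeV. This is nearly 13 orders of magnitude above the supernova bound of $10^3$ GeV [1].

The optical combination is six times more sensitive than the muonium projections at low frequency. Above the inverse line-scan time, about $(7\ {\rm h})^{-1}$, the projections of Ref. [1] degrade in proportion to $f$, reaching $10^{-7}$ at 5 mHz. The gain there is about 800.

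Our results have three limitations.

1. When the photon coupling is not cancelled, the one-loop limits of Ref. [7] are stronger. Ours are the limits that remain for the least favourable photon coupling.
2. For the linear coupling, compact binaries [1,3] and pulsar timing [5,6] are competitive or stronger over much of our mass range. There we claim an improvement only over laboratory probes. For the quadratic coupling, neutron stars expel the field (Appendix C). Equation (13) is then, to our knowledge, the strongest limit that is independent of both the tau coupling and the history of the early Universe.
3. A tuned direct coupling to quarks or gluons could cancel the radius signal in Eq. (14). Muonium remains the appropriate probe for such models, and for couplings that distinguish muons from antimuons.

---

## Appendix A: Sensitivities of clock transitions to variations of the muon mass

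*Vacuum polarisation:* A lepton of mass $m$ changes $\alpha(Q^2)/\alpha$ by [9]

$$
\Pi(Q^2)=\frac{2\alpha}{\pi}\int_0^1dx\,x(1-x)\ln\left[1+x(1-x)\frac{Q^2}{m^2}\right]. \tag{A1}
$$

Differentiating and substituting $x(1-x)=1/(4t^2)$ gives $\partial\Pi/\partial\ln m=-(2\alpha/3\pi)\,h(Q^2/m^2)$, where

$$
h(z)=\int_1^\infty dt\,w(t)\,\frac{z}{z+4t^2},\qquad w(t)=\frac{3}{2t^4\sqrt{t^2-1}} . \tag{A2}
$$

This is Eq. (3). The weight $w$ is positive and normalised to 1. Its moments are

$$
\overline{t^{2}}=\tfrac32,\quad \overline{t^{-2}}=\tfrac45,\quad \overline{t^{-3}}=\tfrac{15\pi}{64},\quad \overline{t^{-4}}=\tfrac{24}{35},\quad \overline{\ln t}=\tfrac56-\ln2 . \tag{A3}
$$

Jensen's inequality, applied in $t^2$ and in $t^{-2}$, gives

$$
\frac{z}{z+6}\le h(z)\le\frac{z}{z+5}. \tag{A4}
$$

At small $Q$, the muon term multiplies the nuclear form factor by $1-(2\alpha/3\pi)\,\epsilon_\mu Q^2/(5m_\mu^2)$. Equating this to $1-Q^2\delta\langle r^2\rangle_{\rm eff}/6$ gives Eq. (5).

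*Electron mass:* In Model I, the coupling at $Q\gg m_\tau$ is independent of $\phi$. At one loop, Eq. (3) then requires $\epsilon_\alpha=(2\alpha/3\pi)(\epsilon_\mu+\epsilon_\tau)$. The change in the photon propagator is

$$
\frac{\delta\ln\alpha(Q^2)}{Q^2}=\frac{2\alpha}{3\pi}\sum_l\epsilon_l\int_1^\infty dt\,w(t)\left[\frac1{Q^2}-\frac1{Q^2+4m_l^2t^2}\right]. \tag{A5}
$$

Each bracket is a photon propagator with a Pauli–Villars regulator of mass $M=2m_lt$. Its contribution to the fractional electron mass shift is finite [9]:

$$
\frac{\alpha}{2\pi}\int_0^1dx\,(2-x)\ln\frac{xM^2+(1-x)^2m_e^2}{(1-x)^2m_e^2}\simeq\frac{3\alpha}{4\pi}\left(\ln\frac{M^2}{m_e^2}+\frac12\right), \tag{A6}
$$

up to terms suppressed by $m_e^2/M^2$. Averaging with Eq. (A3) turns the last bracket into $\ln(m_l^2/m_e^2)+13/6$. This gives the first form of Eq. (4).

Substituting $\epsilon_\tau=(3\pi/2\alpha)\epsilon_\alpha-\epsilon_\mu$ gives the second form. Higher loops move the point at which $\epsilon_\alpha$ vanishes. This does not affect our limits, because $\epsilon_\alpha$ is eliminated using data.

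*Optical transitions:* Let $F=d\nu/d\langle r^2\rangle$ be the field-shift constant of a transition. In atomic units, the nuclear radius enters through $m_e^2\langle r^2\rangle$. Therefore

$$
\frac{\delta\nu}{\nu}=K_\alpha\epsilon_\alpha+\frac F\nu\left[\xi\,\delta\langle r^2\rangle_{\rm eff}+2\langle r^2\rangle(\epsilon_e+\epsilon_r)\right]. \tag{A7}
$$

The factor $\xi$ accounts for the variation of the electron density across the nucleus. Inside a uniform nucleus of radius $R$, the Dirac $s_{1/2}$ and $p_{1/2}$ densities vary as $1-(Z\alpha)^2r^2/(2R^2)$.

A change of $R$ produces a potential proportional to $1-r^2/R^2$, whose normalised second moment is $3R^2/7$. The muon potential is the nuclear density convolved with a superposition of Yukawa potentials. By Eq. (A3), its second moment is $3R^2/5+9/(7m_\mu^2)$. Hence

$$
\xi\simeq1-\frac{(Z\alpha)^2}{2}\left(\frac6{35}+\frac{9}{7m_\mu^2R^2}\right), \tag{A8}
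$$

which is 0.965 for Yb and 0.99 for Sr.

Reference [11] calculates $F_{\rm E2}=-15$ and $F_{\rm E3}=40$ GHz/fm², each with an uncertainty of 12–15%. Their ratio has been measured to be $F_{\rm E3}/F_{\rm E2}=-2.196$ [20]. We impose this ratio and adopt $F_{\rm E2}=-16(2)$ GHz/fm². For Sr we take $F=-1.0(5)$ GHz/fm², the size of a $5s\to5p$ field shift with a generous error.

The E2, E3 and Sr frequencies are 688.4, 642.1 and 429.2 THz. The corresponding values of $F/\nu$ are then

$$
-u,\qquad 2.354\,u,\qquad -0.10(5)\,u,\qquad\text{with}\quad u=2.32\times10^{-5}\ {\rm fm}^{-2}. \tag{A9}
$$

We use $\langle r^2\rangle=28.0$ fm² for Yb and 17.8 fm² for Sr [21], and take the $\alpha$ coefficients from Ref. [13]. Equation (A7) then gives Eqs. (6) and (7). Mass shifts alter the $\epsilon_e$ term of Eq. (14) by only a few percent.

Equation (14) is proportional to $[3.354-b\,(2.354+0.10)]\,u$, where $b=6.95/6.01=1.156$. The errors on $u$ and on the Sr constant contribute 12% and 11%. Allowing 20% on $b-1$ contributes 15%. These add in quadrature to 22%. The error on $b$ does not reintroduce $\epsilon_\alpha$, because Eq. (15) holds with the true value of $b$.

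*Caesium:* At fixed nuclear size, $y_3=-2.52\,\epsilon_\alpha-\epsilon_e+0.046\,\epsilon_q$, where $\epsilon_q$ refers to the light-quark mass [14]. The Cs frequency depends on the nuclear radius as $\partial\ln\nu/\partial\ln r=-0.03$ [22]. Since the radius enters through $m_er$, the coefficient of $\epsilon_e$ becomes $-0.97$.

The muon loop smears both the charge and the magnetisation by Eq. (5). The finite-size correction to a hyperfine interval is governed by the mean separation $\langle s\rangle$ of these two distributions. For uniform spheres, $\langle s\rangle=36R/35$ and $\langle1/s\rangle=6/(5R)$. Smearing both distributions gives $\delta\langle s\rangle=\tfrac23\langle1/s\rangle\,\delta\langle r^2\rangle_{\rm eff}$, so

$$
\delta\ln\langle s\rangle=\frac7{15}\,\frac{\delta\langle r^2\rangle_{\rm eff}}{\langle r^2\rangle}. \tag{A10}
$$

With $\langle r^2\rangle=23.1$ fm², this contributes $3.9\times10^{-6}\epsilon_\mu$ to $y_3$. The field shift of neutral Yb contributes about $-1\times10^{-7}\epsilon_\mu$. Together they give the last term of Eq. (8).

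*Thorium:* By Eq. (A2), the muon term in Eq. (3) changes the electrostatic energy of a nucleus by $-(2\alpha/3\pi)\epsilon_\mu E_Y$. Here $E_Y$ is the self-energy for the kernel $\int dt\,w(t)\,e^{-2m_\mu ts}/s$.

For a uniform body of volume $V$ and area $S$, the double volume integral of $e^{-\kappa s}/s$ is $4\pi V/\kappa^2-2\pi S/\kappa^3+O(\kappa^{-5})$. Averaging over $\kappa=2m_\mu t$ gives

$$
E_Y\simeq\frac{2\pi Z^2\alpha}{5m_\mu^2V}\left(1-\frac{75\pi}{1024}\,\frac{S}{m_\mu V}\right). \tag{A11}
$$

For a spheroid with semi-axes $(a,a,c)$, we have $\langle r^2\rangle=(2a^2+c^2)/5$ and $Q_0=2Z(c^2-a^2)/5$. We use $\langle r^2\rangle^{1/2}=5.756$ fm and $Q_0=8.7$ b, with the isomeric changes $\Delta\langle r^2\rangle=0.0105$ fm² and $\Delta Q_0/Q_0=0.01791$ [17,21,23]. These inputs give

$$
V=1668\ {\rm fm}^3,\quad S=685\ {\rm fm}^2,\quad \Delta V/V=-5.4\times10^{-4},\quad \Delta S/S=-1.2\times10^{-4}.
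$$

The two terms of Eq. (A11) are 30.6 MeV and $-5.4$ MeV, and $\Delta E_Y=11.4$ keV. Dividing the resulting energy shift by the transition energy of 8.36 eV gives a coefficient of $-2.1$, as in Eq. (16). As a check, the same inputs give a Coulomb energy difference of 49 keV, which reproduces $K_\alpha\approx5900$.

## Appendix B: Hadronic corrections

This appendix contains estimates, not rigorous bounds. Equation (3) rescales the electromagnetic part of a hadronic quantity by at most about $(2\alpha/3\pi)\epsilon_\mu$. We may set $\epsilon_\alpha=0$ here, since terms proportional to it only slightly change the $\alpha$ coefficients.

*Pion mass:* The largest such effect is on the charged pion, for which electromagnetism supplies 6.5% of the squared mass. In the chiral limit, this contribution is an integral of $\alpha(Q^2)$ against a positive weight [24].

We use the vector-dominance weight $dQ^2/[(Q^2+m_V^2)(Q^2+2m_V^2)]$, with $m_V^2=0.6$ GeV². By Eq. (A4), the averages of $h$ are about 0.86 for the muon and 0.11 for the tau. Thus

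$$
\delta\ln m_{\pi^\pm}^2\approx-7.5\times10^{-5}\,\epsilon_\mu \tag{B1}
$$

in Model I. Without the tau, the coefficient is $-8.6\times10^{-5}$, which we use for Model II.

*Caesium:* We treat Eq. (B1) as a quark-mass variation of the same size, which gives $0.046\times7.5\times10^{-5}=3.5\times10^{-6}$. This assigns the proton mass twice the shift obtained by rescaling an electromagnetic self-energy of 1 MeV.

We also allow for corrections of relative size $\alpha/\pi$ to the nuclear magnetic moment, which give $(2\alpha/3\pi)(\alpha/\pi)=3.6\times10^{-6}$. Adding the two linearly gives $|k_h|\lesssim7\times10^{-6}$. The Model II value is $8\times10^{-6}$.

*Nuclear radius:* Published values of $\beta=\partial\ln r/\partial\ln m_\pi$ include $-0.2$ [11] and $1.8$ [12]. Averaging over the three pion states gives a contribution $(\beta/3)\,\delta\ln m_{\pi^\pm}^2$ to $\epsilon_r$.

The reduced Coulomb repulsion also shrinks the nucleus. For Yb, Eq. (A11) gives $-\partial E_Y/\partial\ln R=52$ MeV. With a stiffness of about 130 MeV per nucleon, this contributes $-3.6\times10^{-6}\epsilon_\mu$.

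The sum gives the range quoted in the main text. In Model II, its lower end is $-5.5\times10^{-5}$.

## Appendix C: Use of the published data and screening of the field

*Amplitude limits:* We use only published numbers and have not reanalysed any data. The Yb/Cs and E3/Sr campaigns both lie within the 26 months of E3/E2 data. The DM coherence time exceeds this span throughout our frequency range [13], so all three sample the same field amplitude.

Each input limit is at 95% confidence. By the union bound, a combination of two holds at 90% or more, and a combination of three at 85% or more. These levels apply at a fixed frequency and for given theoretical coefficients.

Reference [14] quotes $|d_{m_e}|\lesssim1.6\times10^{-6}$ for its dimensionless electron coupling at $m_\phi\approx5\times10^{-22}$ eV. That analysis assumes $\rho_\phi=0.3$ GeV/cm³, which gives a dimensionless field amplitude of $1.25\times10^{-9}$, and it includes a stochastic factor of 3. Undoing these steps gives $A_3<6.7\times10^{-16}$.

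*Precisions:* The Yb/Cs entry in Table I is the statistical uncertainty of Ref. [14]. The optical entry combines $1.0\times10^{-14}/\sqrt{\tau/{\rm s}}$ over 235 days with $1.156\times1.1\times10^{-15}/\sqrt{\tau/{\rm s}}$ over 343 hours [13].

*Screening:* A quadratic coupling gives $\phi$ an effective mass in matter [25]. Its square is $2\rho_\mu/\Lambda_\mu'^2$, where $\rho_\mu$ is the derivative of the energy density with respect to $\ln m_\mu$. A body of radius $R$ modifies the field when $\Lambda'_\mu\lesssim R\sqrt{2|\rho_\mu|}$.

For a neutron star with $\rho_\mu\sim1$ MeV/fm³ and $R\sim10$ km, the threshold is about $10^{17}$ GeV. The field is therefore expelled from the core for the couplings in Eq. (13), and pulsar-spin limits that assume an unperturbed field do not apply (see also Ref. [26]).

For Earth, the effects in Appendix B suggest that $|\rho_\mu|$ is at most about $10^{-5}$ of the mass density. The threshold is then at most about $10^{12}$ GeV. Below this scale, screening may alter the conversion from $A_\mu$ to $\Lambda'_\mu$ for muonium and clocks alike. Equations (10), (11) and (15) refer to the local amplitude and are unaffected.
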